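\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GM}{\operatorname*{GM}}

\title[Lower bounds for extremal norms]{Lower bounds and the Northcott property\\ for extremal norms}
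\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili and Miner conjectured that the largest vector space norm dominated by the $L^p$ Mahler measure is bounded away from zero on a certain set of torsion-free units. We prove this for every $p>1$ for units that are solvable by radicals, and we show that each ball contains only finitely many such units. For $p=1$ the same holds if the degree is replaced by its $(1+\ep)$-th power. We then remove the hypotheses that the number be solvable and a unit, at the price of replacing the degree $n$ by $\exp((\log n)^{3/2+\ep})$. The main tool is a method for isolating one part of a factorization at a cost that does not depend on the number of factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $h$ be the absolute logarithmic Weil height. For a nonzero element $\al$ of a number field $K$ and $1\leq p<\infty$, put
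\[
 h_p(\al)=\bigg(\sum_{w\in M_K}\frac{[K_w:\bQ_w]}{[K:\bQ]}\,\bigl|\log\|\al\|_w\bigr|^p\bigg)^{1/p},
\]
where $\|\cdot\|_w$ extends one of the usual absolute values of $\bQ$. For $p=\infty$ one takes the maximum of $|\log\|\al\|_w|$. Each $h_p$ is a norm on the $\bQ$-vector space $\cG=\Qbar^\times/\Tor(\Qbar^\times)$, and $h_1=2h$ \cite{AV}. The \emph{$L^p$ Lehmer conjecture} of \cite{FM2} asserts that $m_p(\al)=(\deg\al)h_p(\al)$ is bounded away from zero outside the roots of unity. For $p=1$ this is Lehmer's problem, where Dobrowolski's bound \cite{Dob} falls short by a power of $\log\deg\al$. For $p=\infty$ it is the Schinzel--Zassenhaus conjecture, proved by Dimitrov \cite{Dim}.

Write $\bal$ for the class of $\al$ in $\cG$ and $\delta(\bal)$ for the size of its Galois orbit. Extending the metric Mahler measure of Dubickas and Smyth \cite{DS}, Fili and Miner \cite{FM} constructed the largest norm $\widetilde m_p$ on $\cG$ that is dominated by $m_p$. They showed that
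\begin{equation}\label{eqn:extremal}
 \widetilde m_p(\bal)=\inf_{\bal=\bal_1\cdots\bal_n}\ \sum_{i=1}^n\delta(\bal_i)\,h_p(\bal_i).
\end{equation}
Any norm tends to zero along the classes of $2^{1/k}$, so lower bounds can only hold on a subset of $\cG$. We call $\al\in\Qbar^\times$ \emph{torsion-free} if it is not a root of unity and no quotient of two distinct conjugates of $\al$ is a root of unity. The classes of such numbers are the nontrivial Lehmer irreducible elements of \cite{FM}, and every nontrivial class has a power of this kind. Let $\cA$ be the set of classes of torsion-free units $\al$ whose norm to each proper subfield of $\bQ(\al)$ is a root of unity.

\begin{conj*}[{\cite[Conjecture 1]{FM}}]
For every $1\leq p\leq\infty$, we have $\inf_{\bal\in\cA}\widetilde m_p(\bal)>0$.
\end{conj*}

By \cite[Theorem 2]{FM}, this implies the $L^p$ Lehmer conjecture. It also involves two difficulties that are absent from Lehmer's problem. The factors in \eqref{eqn:extremal} may be roots of arbitrarily high order, so none of them satisfies a useful lower bound by itself. Moreover their number is unbounded, so even when all the $\delta(\bal_i)$ are small there is no bound on the degree of $\al$.

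\subsection{Main results}
Let $\rho(\bal)$ be the dimension of the subspace of $\cG$ spanned by the conjugates of $\bal$. This is the multiplicative conjugate rank of \cite{BDEPS}. Since $\rho\leq\delta$, both theorems below remain true with $\delta$ in place of $\rho$. Trivial factors are always omitted.

\begin{thm}\label{thm:solvable}
Let $1\leq p\leq\infty$ and $\theta>\max\{1/p,1/2\}$. There is a constant $c=c(p,\theta)>0$ such that
\[
 \sum_{i=1}^n\rho(\bal_i)^\theta\,h_p(\bal_i)\geq c
\]
for every torsion-free unit $\al$ that is solvable by radicals and every factorization $\bal=\bal_1\cdots\bal_n$ in $\cG$. For each $B$, only finitely many such $\al$ have a factorization for which this sum is at most $B$.
\end{thm}

The factors are not assumed to be units or to be solvable. For $p>1$ we may take $\theta=1$, and \eqref{eqn:extremal} gives the conjecture for solvable numbers in a stronger form.

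\begin{cor}\label{cor:conj}
Let $1<p\leq\infty$. Then $\widetilde m_p$ is bounded away from zero on the torsion-free units that are solvable by radicals, and tends to infinity on this set.
\end{cor}

Our second theorem has no hypothesis on the Galois group.

\begin{thm}\label{thm:general}
Let $\kappa>3/2$. There is a constant $c=c(\kappa)>0$ such that
\[
 \sum_{i=1}^n\exp\bigl((\log\rho(\bal_i))^\kappa\bigr)\,h_1(\bal_i)\geq c
\]
for every torsion-free algebraic number $\al$ and every factorization $\bal=\bal_1\cdots\bal_n$ in $\cG$. For each $B$, only finitely many torsion-free $\al$ have a factorization for which this sum is at most $B$.
\end{thm}

The infimum of this sum over all factorizations is a vector space norm on $\cG$, extremal in the sense of \cite{FM}. Theorem \ref{thm:general} says that this norm has the Northcott property on the set of all Lehmer irreducible elements. Its proof uses the classification of finite simple groups, in Lemma \ref{lemma:simple}. The proof of Theorem \ref{thm:solvable} does not.

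The closest earlier work is that of Amoroso and Masser \cite{AM}. They proved that $h(\al)\gg_\ep(\deg\al)^{-\ep}$ for non-torsion generators of Galois extensions, by applying the higher dimensional Lehmer bound of Amoroso and David \cite{ADa} to independent conjugates. Explicit versions are given in \cite{Je}, and products of conjugates in $S_n$-extensions are studied in \cite{Am}. Lower bounds for the height modulo the roots of elements of a fixed field appear in \cite{Gr}. We use the idea of \cite{AM} at the last stage of the proof.

The new step is Proposition \ref{prop:isolation}. It turns a cheap factorization of $\bal$ into a single product of \emph{integral} powers of conjugates of $\al$ that has both small height and controlled degree. We obtain this product by projecting repeatedly onto eigenspaces. Each projection introduces a denominator, but Hadamard's inequality shows that for some eigenvalue the denominator is paid for by the part of the factorization that is discarded. The procedure combines Clifford theory with a selection argument similar in spirit to the isolation lemma of Valiant and Vazirani \cite{VV}.

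\subsection{Relation to the problems of Lehmer and Bombieri--Zannier}
We do not prove the conjecture of Fili and Miner in full, nor Lehmer's conjecture. For $p=1$ Theorem \ref{thm:solvable} misses the conjectured exponent by $\ep$, and the weight in Theorem \ref{thm:general} grows faster than any power.

Some restrictions are necessary. The positive root $\tau_k$ of $x^k-x-1$ is strictly larger in modulus than the other roots, so it is a torsion-free unit. It satisfies $m_1(\tau_k)\leq\log3$ and $h_\infty(\tau_k)\ll(\log k)/k$. Thus the finiteness in Theorem \ref{thm:general} fails for a linear weight, and solvability cannot be dropped from Theorem \ref{thm:solvable} when $\theta<1$.

Let $\bQ^{(d)}$ be the compositum of all number fields of degree at most $d$. Bombieri and Zannier \cite{BZ} asked whether $\bQ^{(d)}$ has only finitely many elements of bounded height. This is open for every $d\geq3$; see \cite{Ka}. Theorem \ref{thm:general} gives finiteness when the height is measured along a factorization.

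\begin{cor}
Fix $d$ and $B$. Only finitely many nonzero $\al\in\bQ^{(d)}$ can be written, modulo roots of unity, as $\beta_1^{r_1}\cdots\beta_n^{r_n}$ with $n\in\bN$, $r_i\in\bQ$, $\deg\beta_i\leq d$ and $\sum_i|r_i|h(\beta_i)\leq B$.
\end{cor}
\begin{proof}
The extension $\bQ^{(d)}/\bQ$ is Galois of finite exponent, so it contains a finite number $w$ of roots of unity. For nonzero $\al\in\bQ^{(d)}$, the number $\al^w$ is therefore either $1$ or torsion-free. Apply Theorem \ref{thm:general} to $\al^w$.
\end{proof}

Section \ref{sect:prelim} collects lemmas on heights and on finite linear groups. Section \ref{sect:isolation} contains the isolation procedure, and Section \ref{sect:proofs} deduces the two theorems.

\section{Preliminary Lemmas}\label{sect:prelim}
From here on we write $\cG$ additively. The letter $C$ denotes an absolute constant, whose value may change from one occurrence to the next.

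\subsection{Hermitian seminorms on $V_L$}
Let $L/\bQ$ be a finite Galois extension with group $G$, and let $V_L\subset\cG$ be the span of the classes of $L^\times$. Averaging over $\Gal(\Qbar/L)$ defines a projection $P_L:\cG\to V_L$. It commutes with the Galois action and does not increase any $h_p$ \cite[\S2.3]{FM}. In particular $\rho(P_Lu)\leq\rho(u)$.

For a place $q$ of $\bQ$, give the set of places of $L$ above $q$ the uniform probability measure. Each $u\in V_L$ defines a function $u_q(w)=\log\|u\|_w$ on this set, and $h_p(u)^p=\sum_q\|u_q\|_{L^p}^p$ for finite $p$. Extend $u\mapsto u_q$ linearly to $V_L\otimes\bC$. Then $|u|_q=\|u_q\|_{L^2}$ is a $G$-invariant Hermitian seminorm. For a finite set $S$ of places of $\bQ$ containing $\infty$, put
\[
 \|u\|=\sum_{q\in S}|u|_q.
\]
Let $V_{L,S}$ be the span of the classes of the $S$-units of $L$. By Dirichlet's $S$-unit theorem, $\|\cdot\|$ is a norm on $V_{L,S}\otimes\bC$. Clearly $h_1(u)\leq\|u\|$ for $u\in V_{L,S}$. In the other direction we have an inequality of Nikolskii type.

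\begin{lemma}\label{lemma:nikolskii}
For nonzero $u\in V_L$ and $1\leq p\leq\infty$,
\[
 \|u\|\leq\rho(u)^{1/2}h_1(u)\quad\text{and}\quad |u|_\infty\leq\rho(u)^{\max\{1/p,1/2\}-1/2}\,h_p(u).
\]
\end{lemma}
\begin{proof}
The translates of $u_q$ under $G$ span a space of dimension $m\leq\rho(u)$. If $f_1,\ldots,f_m$ is an orthonormal basis, then $\sum|f_l|^2$ is $G$-invariant and has mean $m$. As $G$ is transitive on the places above $q$, this sum is identically $m$. Hence $\|u_q\|_{L^\infty}\leq\rho(u)^{1/2}|u|_q$.

For $p\leq2$, combine this with $|u|_q^2\leq\|u_q\|_{L^\infty}^{2-p}\|u_q\|_{L^p}^p$ to get $|u|_q\leq\rho(u)^{1/p-1/2}\|u_q\|_{L^p}$. For $p\geq2$ we have $|u|_q\leq\|u_q\|_{L^p}$. Both claims follow.
\end{proof}

\subsection{Lower bounds for the Weil height}
We use the following known results.
\begin{enumerate}
\item[(H1)] (Amoroso--Viada \cite[Corollary 1.6]{AVi}.) If $\gamma_1,\ldots,\gamma_s$ are multiplicatively independent elements of a number field of degree at most $D$, then
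\[
 h(\gamma_1)\cdots h(\gamma_s)\geq D^{-1}\bigl(1050\,s^5\log3D\bigr)^{-s^2(s+1)^2}.
\]
\item[(H2)] (Amoroso--Dvornicich \cite{ADv}, Amoroso--Zannier \cite{AZ}.) For every number field $K$, the height is bounded away from zero on the nonzero elements of $K^{\mathrm{ab}}$ that are not roots of unity.
\item[(PW)] (P\'alfy \cite{Pa}, Wolf \cite{Wo}.) If a solvable group acts faithfully on a finite abelian group $M$ that is a direct sum of irreducible modules, then its order is at most $|M|^{9/4}$. Consequently a solvable primitive permutation group of degree $d$ has order at most $d^{13/4}$.
\end{enumerate}
We also use Minkowski's observation that a finite subgroup of $\GL_s(\bQ)$ embeds in $\GL_s(\bZ/3\bZ)$, and so has order at most $3^{s^2}$.

The next lemma is an adaptation of the argument of \cite{AM}.

\begin{lemma}\label{lemma:solvable-height}
If $\gamma$ is torsion-free and solvable by radicals, then $h(\gamma)\gg_\ep(\deg\gamma)^{-\ep}$ for every $\ep>0$.
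\end{lemma}
\begin{proof}
Fix $s\geq2$ and put $d=\deg\gamma$. Let $G$ be the Galois group of the normal closure of $\bQ(\gamma)$, and let $H_0<H_1<\cdots<G$ be a maximal chain of subgroups starting at the stabilizer $H_0$ of $\gamma$. Distinct conjugates of $\gamma$ have distinct classes in $\cG$. So if an orbit $H_j\gamma$ spans a subspace of dimension less than $s$, it has at most $3^{s^2}$ elements. If this happens for $H_j=G$, then $d$ is bounded in terms of $s$, and Northcott's theorem gives $h(\gamma)\gg_s1$.

Otherwise let $j\geq1$ be the least index for which $H_j\gamma$ contains $s$ multiplicatively independent numbers. Let $N$ be the kernel of the action of $H_j$ on $H_j/H_{j-1}$. This action is primitive of degree at most $d$, so $[H_j:N]\leq d^{13/4}$. For $\sigma\in H_j$, the orbit $N\sigma\gamma=\sigma N\gamma$ has at most $3^{s^2}$ elements. The $s$ independent conjugates therefore generate a field of degree at most $d^{17/4}3^{s^3}$. By (H1), $h(\gamma)\gg_sd^{-5/s}$, and $s$ is arbitrary.
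\end{proof}

\subsection{Finite linear groups}
For a finite nonabelian simple group $T$, let $R(T)$ be the least degree of a nontrivial complex projective representation of $T$.

\begin{lemma}\label{lemma:simple}
Every finite nonabelian simple group $T$ has an involution whose orbit under $\Aut T$ has at most $R(T)^C$ elements.
\end{lemma}
\begin{proof}
We use the classification. Since $R(T)\geq2$, finitely many groups may be ignored. For the alternating group of large degree $n$ we have $R(T)=n-1$, and we take a product of two disjoint transpositions.

Let $T$ be of Lie type over $\mathbb F_q$, arising from an algebraic group of rank $l$. The bounds of Landazuri and Seitz \cite{LS} give $q^l\leq R(T)^C$. If $l\leq20$, then $|T|\leq q^C$ and any involution will do.

Otherwise $T$ is classical, with natural module of dimension $n\leq2l+1$ over $\mathbb F_q$ or $\mathbb F_{q^2}$. It contains the image of a linear involution $u$ with $\operatorname{rank}(u-1)\leq4$. For even $q$ take a long root element. For odd $q$ take $-1$ on a four dimensional subspace and $1$ on a complement; if there is a form, choose a sum of two hyperbolic planes and its orthogonal complement. There are at most $q^{16n}$ linear maps of rank at most $4$, and $|\operatorname{Out}T|\leq q^{Cl}$. The lemma follows.
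\end{proof}

In the next two lemmas $J$ is a finite subgroup of $\GL(X)$, where $X$ is a finite dimensional complex vector space. We do not assume that $X$ is irreducible. A \emph{constituent} always means an irreducible constituent.

\begin{lemma}\label{lemma:real-element}
Let $Z\leq J$ be a group of scalars, and let $N/Z$ be a nonabelian minimal normal subgroup of $J/Z$. Then $N$ contains an element $g\neq1$ of odd order that is conjugate to $g^{-1}$ and has the following property. If $g$ acts nontrivially on a constituent of dimension $m$, then $g$ has at most $m^C$ conjugates in $J$.
\end{lemma}
\begin{proof}
Write $N/Z=T_1\times\cdots\times T_k$, where the $T_i$ are simple and are permuted transitively by $J$. Let $S_i$ be the commutator subgroup of the preimage of $T_i$. Then $S_i$ is a perfect central extension of $T_i$, and the $S_i$ commute with one another by the three subgroups lemma.

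Take an involution $\bar t\in T_1$ as in Lemma \ref{lemma:simple}. By the Baer--Suzuki theorem \cite[Theorem 2.13]{Is}, it inverts some $\bar y\neq1$ of odd order. Choose lifts $t,y\in S_1$. Since $t^2$ is central, $t$ inverts $yty^{-1}t^{-1}$, whose image is $\bar y^2$. Let $g$ be the odd order part of this element. Then $t$ inverts $g$. The image $\bar g$ is nontrivial, and it is a product of two conjugates of $\bar t$, because all involutions of the dihedral group $\langle\bar t,\bar g\rangle$ are conjugate. So the orbit of $\bar g$ under $\Aut T_1$ has at most $R(T_1)^C$ elements.

Suppose that $g$ acts nontrivially on a constituent $Y$ of dimension $m$. Then each $S_i$ has nonabelian image in $\GL(Y)$, and in particular $R(T_1)\leq m$. Choose a noncentral element $u_i$ of the image of $S_i$. Taking commutators with that image shows that $u_1,\ldots,u_k$ are linearly independent in $\operatorname{End}(Y)$, so $k\leq m^2$. Thus the conjugates of $g$ lie in at most $m^C$ cosets of $Z$. Two conjugates in one coset have the same determinant on $Y$, so they differ by an $m$-th root of unity.
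\end{proof}

\begin{lemma}\label{lemma:trichotomy}
Let $Z$ be the group of all scalars in $J$, and suppose that $J\neq Z$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $J$ has an abelian normal subgroup that is not contained in $Z$.
\item[(b)] Some $g\in J$ is conjugate to $\zeta g$ for a scalar $\zeta\neq1$, and has at most $m^3$ conjugates, where $m$ is the dimension of any constituent.
\item[(c)] $J$ contains an element $g$ as in the conclusion of Lemma \ref{lemma:real-element}.
\end{enumerate}
If $J$ is solvable and \textup{(a)} fails, then \textup{(b)} holds, and $[J:Z]\leq m^{13/2}$ for the dimension $m$ of any constituent.
\end{lemma}
\begin{proof}
Assume that (a) fails. If $J/Z$ has a nonabelian minimal normal subgroup, then (c) holds. Otherwise the socle $N/Z$ of $J/Z$ is abelian. The center of $N$ is abelian and normal in $J$, so it equals $Z$. Hence every $g\in N\setminus Z$ is conjugate in $N$ to some $\zeta g$ with $1\neq\zeta\in Z$.

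The character of an irreducible $N$-submodule of $X$ therefore vanishes off $Z$, and so has degree $[N:Z]^{1/2}$. It follows that $[N:Z]\leq m^2$. The determinant argument above shows that $g$ has at most $m$ conjugates in each coset of $Z$, which gives (b).

Finally, the commutator pairing identifies $N/Z$ with $\operatorname{Hom}(N/Z,Z)$. So an element of $J$ that acts trivially on $N/Z$ acts on $N$ as an inner automorphism. The normal subgroup $C_J(N)/Z$ meets the socle trivially, hence is trivial. Thus $J/N$ acts faithfully on $N/Z$, which is a direct sum of irreducible modules. If $J$ is solvable, (PW) gives $[J:Z]\leq[N:Z]^{13/4}\leq m^{13/2}$.
\end{proof}

\section{Isolating a part of a factorization}\label{sect:isolation}
Throughout this section $\al$ is torsion-free, $L$ is the normal closure of $\bQ(\al)$, and $G=\Gal(L/\bQ)$, with commutator subgroup $G'$. Let $S$ be the smallest set of places of $\bQ$ that contains $\infty$ and for which $\al$ is an $S$-unit. Let $\Lambda=\bZ[G]\bal\subset V_{L,S}$. Because $\al$ is torsion-free, $G$ acts faithfully on the lattice $\Lambda$.

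We fix a decomposition $\bal=v_1+\cdots+v_n$ in $V_L$, positive integers $\rho_i\geq\rho(v_i)$, and a function $\omega:\bN\to(0,\infty)$. Put
\begin{equation}\label{eqn:T}
 T=\sum_{i=1}^n\omega(\rho_i)\,\rho_i^{1/2}\,\|v_i\|.
\end{equation}

\begin{prop}\label{prop:isolation}
Let $A$ be a minimal normal subgroup of $G$. There exist $r\in\{\rho_1,\ldots,\rho_n\}$ and $\gamma\in L^\times$ with the following properties.
\begin{enumerate}
\item The class $\bgamma$ is not fixed by $A$, and $\delta(\bgamma)\leq\exp(C\log^22r)$.
\item $h_1(\gamma)\leq8r^2\,T/\omega(r)$. If $G$ is solvable and $\al$ is a unit, then
\[
 h_1(\gamma)\ll_\ep r^\ep\,T/\omega(r)\quad\text{for every }\ep>0.
\]
\item If $A\leq G'$, then $\deg\gamma\leq\exp(C\log^22r)$ and
\[
 h(\gamma)\geq\exp\bigl(-C(\log2r)^{3/2}\log\log8r\bigr).
\]
If in addition $G$ is solvable, then $h(\gamma)\gg_\ep r^{-\ep}$ for every $\ep>0$.
\end{enumerate}
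\end{prop}

None of the constants depends on $n$. The proof occupies the rest of the section.

\subsection{Splitting along one automorphism}
Let $k\subset\bC$ be the field of $|G|$-th roots of unity, with ring of integers $\cO$. By Brauer's theorem it is a splitting field for every subgroup of $G$, so Lemmas \ref{lemma:real-element} and \ref{lemma:trichotomy} apply to representations over $k$. We work in $V_L\otimes k$. The group $G$ acts on the first factor only. An automorphism $\tau$ of $k$ acts on the second factor only, and we write this action as $x\mapsto x^\tau$. We write $\GM_\tau$ for the geometric mean over $\tau\in\Gal(k/\bQ)$.

\begin{defn}
A \emph{configuration} consists of a nonzero $c\in\cO$, finite dimensional $k$-subspaces $U_1,\ldots,U_n$ of $V_L\otimes k$, and vectors $x_i\in U_i$, such that the \emph{sum} $x=x_1+\cdots+x_n$ is nonzero and $cx\in\Lambda\otimes\cO$. Its \emph{cost} is
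\[
 \GM_\tau\bigg(|c^\tau|\sum_{i=1}^n\omega(\rho_i)\,(\dim U_i)^{1/2}\,\|x_i^\tau\|\bigg).
\]
\end{defn}

\begin{lemma}\label{lemma:split}
Suppose that $g\in G$ preserves each subspace $U_i$ of a configuration. Let $e_\lambda$ denote the projection onto the $\lambda$-eigenspace of $g$.
\begin{enumerate}
\item There are $\lambda$ and $c'$ such that $(c',e_\lambda U_i,e_\lambda x_i)$ is a configuration of no greater cost.
\item If $gx\neq x$, there are $\lambda\neq1$ and $c'$ such that $(c',e_\lambda U_i,e_\lambda x_i)$ is a configuration of at most twice the cost.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_1,\ldots,\lambda_t$ be the eigenvalues with $e_\lambda x\neq0$, and put $d_j=\prod_{l\neq j}(\lambda_j-\lambda_l)$. Applying $\prod_{l\neq j}(g-\lambda_l)\in\cO[G]$ to $cx$ shows that $cd_je_{\lambda_j}x\in\Lambda\otimes\cO$. So each $j$ gives a configuration, with $c'=cd_j$.

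Fix $\tau$. The $\lambda_j^\tau$ are roots of unity, so Hadamard's inequality for their Vandermonde matrix gives
\begin{equation}\label{eqn:hadamard}
 \prod_{j=1}^t|d_j^\tau|\leq t^t.
\end{equation}
For each $i$, the vectors $(e_{\lambda_j}x_i)^\tau$ are components of $x_i^\tau$ in distinct eigenspaces of $g$. These eigenspaces are orthogonal for every $|\cdot|_q$. Apply the Cauchy--Schwarz inequality for each $q\in S$ and add the results:
\[
 \sum_{j=1}^t(\dim e_{\lambda_j}U_i)^{1/2}\,\|(e_{\lambda_j}x_i)^\tau\|\leq(\dim U_i)^{1/2}\,\|x_i^\tau\|.
\]
Let $\Sigma$ be the sum over $i$ in the definition of the cost, for this $\tau$, and let $\Sigma_j$ be the corresponding sum for the $j$-th new configuration. We have shown that $\sum_j\Sigma_j\leq\Sigma$, and hence $\prod_j\Sigma_j\leq(\Sigma/t)^t$. Together with \eqref{eqn:hadamard} this gives $\prod_j|d_j^\tau|\Sigma_j\leq\Sigma^t$. Now take the geometric mean over $\tau$. The product of the $t$ new costs is at most the $t$-th power of the old cost, which proves (1).

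For (2), list only the eigenvalues different from $1$, and use the operators $(g-1)\prod_{l\neq j}(g-\lambda_l)$. This multiplies $d_j$ by $\lambda_j-1$, whose conjugates have modulus at most $2$.
\end{proof}

We call an application of part (2) a \emph{forced} splitting.

\subsection{A chain of subgroups}
Let $I\leq G$ preserve each subspace $U_i$ of a configuration, and put $X=k[I]x$. Let $e$ be the sum of those primitive central idempotents of $k[I]$ that do not annihilate $x$. To \emph{reduce} the configuration with respect to $I$ is to replace $x_i$ by $ex_i$ and $U_i$ by its subspace $k[I]ex_i$. This does not change $x$. It does not increase the cost, since each $e^\tau$ is an orthogonal projection for every $|\cdot|_q$. After reduction every constituent of every $U_i$ occurs in $X$. In particular, $I$ acts on the $U_i$ through its image in $\GL(X)$.

We construct subgroups $G=I_0\geq I_1\geq\cdots\geq I_\nu$, and for each $j$ a configuration reduced with respect to $I_j$. Let $x^{(j)}$ be its sum, let $X_j=k[I_j]x^{(j)}$, and let $J_j$ be the image of $I_j$ in $\GL(X_j)$. We begin by reducing the configuration $(1,k[G]v_i,v_i)$, whose cost is at most $T$. Here $X_0=\Lambda\otimes k$ and $J_0=G$.

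There are three types of step, named after the cases of Lemma \ref{lemma:trichotomy}. To split along an element of $J_j$ means to apply Lemma \ref{lemma:split} to a preimage in $I_j$.
\begin{enumerate}
\item[(a)] Given an abelian normal subgroup of $J_j$, split along each of its elements in turn. This selects a character of that subgroup. Let $I_{j+1}$ be the stabilizer of this character in $I_j$.
\item[(b)] Given $g\in J_j$ as in case (b), split along $g$. Let $I_{j+1}$ be the preimage of the centralizer of $g$.
\item[(c)] Given $g\in J_j$ as in case (c), replace it by a conjugate that moves $x^{(j)}$. One exists because $x^{(j)}$ generates $X_j$. Make a forced splitting along $g$, and let $I_{j+1}$ be the preimage of the centralizer of $g$.
\end{enumerate}
In each case $I_{j+1}$ preserves the new subspaces, and we finish the step by reducing with respect to $I_{j+1}$.

The first step is determined by $A$. If $A$ is nonabelian, it is a step of type (c), using an element $a\in A$ supplied by Lemma \ref{lemma:real-element} with $Z=1$. If $A$ is abelian, it is a step of type (a) for $A$, except that it begins with a forced splitting along some $a\in A$ with $a\bal\neq\bal$. Such an $a$ exists because $A$ is normal and $G$ is faithful on $\Lambda$. In both cases, $a$ denotes from now on the element along which this forced splitting is made.

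For $j\geq1$, we stop if $J_j$ consists of scalars. Otherwise we use the first of the cases (a), (b), (c) of Lemma \ref{lemma:trichotomy} that applies. Then $X_{j+1}$ lies in a proper eigenspace of $X_j$, so the process ends.

Let $(c,U_i,x_i)$ be the final configuration and $x$ its sum. The group $I_\nu$ acts on $x$ and on every $x_i$ through one character $\chi$, and $\chi(a)\neq1$. An element of $I_j$ that acts as a scalar on $X_j$ lies in all the later subgroups. In particular, every element along which we have split belongs to $I_\nu$.

\begin{lemma}\label{lemma:dimensions}
Let $z$ be any nonzero vector among $x,x_1,\ldots,x_n$. There are integers $m_0\geq\cdots\geq m_\nu=1$ such that:
\begin{enumerate}
\item $m_j$ is the dimension of a common constituent of the $I_j$-modules $X_j$ and $k[I_j]z$;
\item if the step from $I_j$ to $I_{j+1}$ has type \textup{(a)}, then $[I_j:I_{j+1}]\leq m_j/m_{j+1}$;
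\item if it has type \textup{(b)} or \textup{(c)}, then $[I_j:I_{j+1}]\leq m_j^C$ and $m_{j+1}\leq m_j/2$.
\end{enumerate}
In particular, $\log[I_j:I_\nu]\leq C\log^2m_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $Y_0$ be an irreducible quotient of $k[G]z$, and let $z_0\neq0$ be the image of $z$. Given $z_j\in Y_j$, let $Y_{j+1}$ be an irreducible quotient of $k[I_{j+1}]z_j$, and let $z_{j+1}\neq0$ be the image of $z_j$. Put $m_j=\dim Y_j$. The module $Y_j$ is a quotient of $k[I_j]z$, which lies in $X_j$ or in one of the subspaces of the $j$-th configuration. This proves (1).

The space $k[I_{j+1}]z_j$ lies in the eigenspace of $Y_j$ selected by the step. In type (a), $I_j$ carries this eigenspace to $[I_j:I_{j+1}]$ distinct eigenspaces, which gives (2). In types (b) and (c), an element of $I_j$ carries it to a different eigenspace of $g$. In type (c) this holds because the selected eigenvalue $\lambda$ is not $1$ and has odd order, so that $\lambda\neq\lambda^{-1}$. Thus $m_{j+1}\leq m_j/2$. The bound for the index comes from Lemma \ref{lemma:trichotomy} in type (b), and from Lemma \ref{lemma:real-element} in type (c), where $g$ acts nontrivially on $Y_j$.

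Finally, every step of index greater than $1$ at least halves the dimension, so at most $\log_2m_j$ such steps follow stage $j$.
\end{proof}

Among the indices $i$ with $x_i\neq0$, choose one for which $\omega(\rho_i)$ is least, and put $r=\rho_i$. The vector $x_i$ lies in $k[G]v_i$, which has dimension at most $r$. Lemma \ref{lemma:dimensions} with $z=x_i$ therefore gives
\begin{equation}\label{eqn:index}
 [I_j:I_{j+1}]\leq r^C\quad\text{and}\quad\log[G:I_\nu]\leq C\log^2r.
\end{equation}
It also shows that the number $F$ of forced splittings is at most $1+\log_2r$. The final cost is at most $2^FT$, so by the triangle inequality and the choice of $r$,
\begin{equation}\label{eqn:size}
 \GM_\tau\bigl(|c^\tau|\,\|x^\tau\|\bigr)\leq2^F\,T/\omega(r),\qquad 2^F\leq2r.
\end{equation}

Let $E$ be the order of $\chi$, let $k_0$ be the field of $E$-th roots of unity, and put $f=[k_0:\bQ]$. The vectors $x_i^\tau$ all lie in $k[G]v_i$, and they are eigenvectors of $I_\nu$ for $f$ distinct characters. Hence
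\begin{equation}\label{eqn:E}
 f\leq r\quad\text{and}\quad E\leq2f^2\leq2r^2.
\end{equation}

Suppose now that $G$ is solvable. Then no step has type (c). Let $j\geq1$ be the first stage at which every abelian normal subgroup of $J_j$ is scalar. All earlier steps have type (a), so $[G:I_j]\leq m_0/m_j$, still with $z=x_i$. The last part of Lemma \ref{lemma:trichotomy} gives $[I_j:I_\nu]\leq m_j^{13/2}$. Therefore
\begin{equation}\label{eqn:solvable}
 F=1\quad\text{and}\quad[G:I_\nu]\leq r^{13/2}\qquad\text{if $G$ is solvable.}
\end{equation}

\subsection{Construction of $\gamma$ and proof of Proposition \ref{prop:isolation}}
\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)}]
The vector $x$ is obtained from $\bal$ by applying projections onto eigenspaces of elements $g\in I_\nu$, with eigenvalues $\chi(g)$. These projections lie in $k_0[G]$, so $x\in\Lambda\otimes k_0$. Let $\mathfrak c$ be the fractional ideal of $k_0$ generated by the coordinates of $x$ in a basis of $\Lambda$. Since $c\,\mathfrak c\subset\cO$, we have $(N\mathfrak c)^{-1/f}\leq\GM_\tau|c^\tau|$.

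Let $\mathfrak D$ be the different of $k_0$ and $\Delta=N\mathfrak D$ the absolute value of its discriminant. Put
\[
 \Theta=\Delta^{-1/(2f)}\,2^F\,T/\omega(r).
\]
By \eqref{eqn:size}, the product of the numbers $\Theta/\|x^\tau\|$ over $\tau\in\Gal(k_0/\bQ)$ is at least $\Delta^{1/2}N(\mathfrak c\mathfrak D)^{-1}$. These numbers are unchanged when $\tau$ is composed with complex conjugation. So Minkowski's theorem gives a nonzero $b\in(\mathfrak c\mathfrak D)^{-1}$ with $\|(bx)^\tau\|\leq\Theta$ for all $\tau$. The coordinates of $bx$ lie in $\mathfrak D^{-1}$, and hence
\[
 y=\sum_{\tau\in\Gal(k_0/\bQ)}(bx)^\tau\in\Lambda.
\]
Choose a product $\xi\in L^\times$ of integral powers of conjugates of $\al$ whose class is $y$. Writing the action of $\bZ[G]$ on $L^\times$ exponentially, define
\[
 \gamma=\xi^{(1-a)^2}.
\]

The summands of $y$ are eigenvectors of $I_\nu$ for the distinct characters $\chi^\tau$. So $\bgamma$ is fixed by $\ker\chi$, and its $\chi$-component is $(1-\chi(a))^2bx\neq0$. Consequently
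\begin{equation}\label{eqn:component}
 a\bgamma\neq\bgamma\quad\text{and}\quad x\in k[I_\nu]\bgamma.
\end{equation}
Also $\delta(\bgamma)\leq[G:\ker\chi]=E[G:I_\nu]$. With \eqref{eqn:index} and \eqref{eqn:E}, this proves (1).

We have $h_1(\gamma)\leq4\|y\|\leq4f\Theta\leq8r^2T/\omega(r)$. If $\al$ is a unit, then $\|\cdot\|=|\cdot|_\infty$ is Hermitian and the summands of $y$ are orthogonal, so $\|y\|\leq f^{1/2}\Theta$. The formula for the cyclotomic discriminant gives
\[
 f\,\Delta^{-1/f}=\frac fE\prod_{\ell\mid E}\ell^{1/(\ell-1)}\leq\prod_{\ell\mid E}2\ll_\ep r^\ep,
\]
where $\ell$ runs over primes. If $G$ is also solvable then $F=1$, and the second estimate in (2) follows.
\end{proof}

So far we have only bounded the orbit of the class of $\gamma$. To obtain a lower bound for the height we must rule out that $\gamma$ is a root of high order of a number of small degree. This is the purpose of the factor $(1-a)^2$.

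\begin{lemma}\label{lemma:kummer}
If $A\leq G'$, then $\ker\chi$ fixes the number $\gamma$. If moreover $A$ is abelian, then $\gamma$ is torsion-free.
\end{lemma}
\begin{proof}
Since $A\leq G'$, it fixes every root of unity in $L$. Suppose first that $A$ is nonabelian, and let $\sigma\in\ker\chi$. Then $\sigma$ lies in $I_1$, which is the centralizer of $a$ in $G$. Also $\sigma\xi=\zeta\xi$ for a root of unity $\zeta\in L$. Hence $\sigma\gamma=\zeta^{(1-a)^2}\gamma=\gamma$.

Now let $A$ be abelian, and hence elementary abelian. Then $A_0=A\cap\ker\chi$ has prime index in $A$, so $A=\langle a,A_0\rangle$, and $A_0$ is the stabilizer of $\bgamma$ in $A$. Let $\Gamma$ be the group of elements of $L^\times$ whose class is fixed by $A_0$ and annihilated by $\sum_{g\in A}g$. It contains $\xi$.

Let $\mathfrak a$ be the augmentation ideal of $\bZ[A]$. It is generated by $1-a$ and the elements $1-g$ with $g\in A_0$. The latter map $\Gamma$ into the roots of unity, which $\mathfrak a$ annihilates. Thus $\Gamma^{\mathfrak a^2}=\Gamma^{(1-a)^2}$.

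This group contains no root of unity other than $1$. Indeed, suppose that $\eta\in\Gamma$ and $\eta^{(1-a)^2}$ is a root of unity. Then the class of $\eta$ is fixed by $a$, hence by $A$, and hence is zero. So $\eta$ is a root of unity and $\eta^{1-a}=1$.

If $\sigma\in G$ fixes $\bgamma$, then it normalizes $A$ and $A_0$, so it preserves $\Gamma^{\mathfrak a^2}$. The root of unity $\sigma\gamma/\gamma$ lies in this group, and therefore equals $1$. This proves both claims.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
By Lemma \ref{lemma:kummer}, $\deg\gamma\leq E[G:I_\nu]$, which gives the bound for the degree. If $G$ is solvable, then $A$ is abelian and $\gamma$ is torsion-free. In that case $\deg\gamma\leq2r^9$ by \eqref{eqn:E} and \eqref{eqn:solvable}, and Lemma \ref{lemma:solvable-height} gives $h(\gamma)\gg_\ep r^{-\ep}$.

In general, let $m_j$ be the integers of Lemma \ref{lemma:dimensions} for $z=x$. Put
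\[
 s=\min\bigl\{m_0,\lceil(\log2r)^{1/2}\rceil\bigr\},
\]
and let $j$ be the largest index with $m_j\geq s$. By \eqref{eqn:component}, the classes of the $I_j$-conjugates of $\gamma$ span a space of dimension at least $\dim k[I_j]x\geq s$. Choose $s$ multiplicatively independent numbers among these conjugates.

If $j<\nu$, then $m_{j+1}<s$. So \eqref{eqn:index}, \eqref{eqn:E} and Lemma \ref{lemma:dimensions} give
\[
 |I_j\gamma|\leq E[I_j:I_\nu]\leq2r^2\cdot r^C\cdot\exp(C\log^2s)\leq(2r)^C.
\]
The same bound is clear if $j=\nu$. Our $s$ conjugates therefore generate a field of degree $D\leq[G:I_\nu](2r)^{Cs}$.

If $s=m_0$, then $\log[G:I_\nu]\leq C\log^2m_0\leq Cs$. Otherwise $s\geq(\log2r)^{1/2}$, and we use \eqref{eqn:index}. In both cases $\log D\leq Cs(\log2r)^{3/2}$. Since $s\leq2(\log2r)^{1/2}$, (H1) yields
\begin{align*}
 h(\gamma)&\geq D^{-1/s}\bigl(1050\,s^5\log3D\bigr)^{-s(s+1)^2}\\
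 &\geq\exp\bigl(-C(\log2r)^{3/2}\log\log8r\bigr).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{thm:solvable} and \ref{thm:general}}\label{sect:proofs}
\subsection{The lower bounds}
We treat the two theorems together. Given $\al$ and a factorization of $\bal$, keep the notation $L$, $G$, $S$ of Section \ref{sect:isolation}, and put $v_i=P_L\bal_i$ and $\rho_i=\rho(\bal_i)$. Then $\bal=\sum v_i$, $\rho(v_i)\leq\rho_i$ and $h_p(v_i)\leq h_p(\bal_i)$. Choose
\[
 \omega(r)=\begin{cases}
 r^{\theta-\max\{1/p,1/2\}}&\text{for Theorem \ref{thm:solvable}},\\
 r^{-1}\exp((\log r)^\kappa)&\text{for Theorem \ref{thm:general}}.
 \end{cases}
\]
In the first case $S=\{\infty\}$. By Lemma \ref{lemma:nikolskii}, the quantity $T$ of \eqref{eqn:T} is at most the sum in the theorem. It thus suffices to prove both assertions for $T$. Constants may now depend on $p$ and $\theta$, or on $\kappa$. Since $\omega$ is bounded away from zero,
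\begin{equation}\label{eqn:height-alpha}
 h_1(\al)\leq\|\bal\|\leq\sum_i\|v_i\|\ll T.
\end{equation}

In both cases, Proposition \ref{prop:isolation} provides functions $\phi,\psi:\bN\to(0,\infty)$, independent of $\al$ and of the factorization, such that
\begin{equation}\label{eqn:two-sided}
 h(\gamma)\leq\phi(r)\,T,\qquad\text{and}\qquad h(\gamma)\geq\psi(r)\ \text{ if }A\leq G',
\end{equation}
and such that
\begin{equation}\label{eqn:limits}
 \phi(r)\to0\quad\text{and}\quad\phi(r)/\psi(r)\to0\qquad\text{as }r\to\infty.
\end{equation}
For Theorem \ref{thm:solvable}, use the estimates for solvable groups with $3\ep=\theta-\max\{1/p,1/2\}$. For Theorem \ref{thm:general}, use the general estimates and the hypothesis $\kappa>3/2$.

If $G$ is abelian, then $T\gg1$ by \eqref{eqn:height-alpha} and (H2). Otherwise $G'$ contains a minimal normal subgroup $A$ of $G$, and \eqref{eqn:two-sided} gives $T\geq\inf_r\psi(r)/\phi(r)>0$. This proves the lower bounds.

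\subsection{Finiteness}
Suppose that $T\leq B$. Below, ``bounded'' means bounded in terms of $B$ and the parameters of the theorem. We will show that $L$ lies in a fixed number field. Finiteness then follows from \eqref{eqn:height-alpha} and Northcott's theorem.

First let $A$ be any minimal normal subgroup of $G$ contained in $G'$. By \eqref{eqn:two-sided} and \eqref{eqn:limits}, the corresponding $r$ is bounded. So $\gamma$ has bounded degree and bounded height. The finitely many numbers satisfying these bounds generate a Galois number field $L_0$ that does not depend on $\al$. Since $A$ moves $\gamma\in L\cap L_0$, it is not contained in $\Gal(L/L\cap L_0)$.

The normal subgroup $G'\cap\Gal(L/L\cap L_0)$ thus contains no minimal normal subgroup of $G$, and so it is trivial. It follows that
\[
 L\subset L_0\bQ^{\mathrm{ab}}\quad\text{and}\quad|G'|\text{ divides }e=[L_0:\bQ].
\]

Now let $A$ be an arbitrary minimal normal subgroup of $G$. The corresponding $\gamma$ lies in $L_0^{\mathrm{ab}}$ and is not a root of unity, so (H2) bounds its height from below. Since $\phi(r)\to0$, again $r$ is bounded, and so are $\delta(\bgamma)$ and $h(\gamma)$. Let $H$ be the stabilizer of $\bgamma$ in $G$. Its fixed field $K$ has degree $\delta(\bgamma)$, so the number $w$ of roots of unity in $K$ is bounded.

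We claim that the class $ew\bgamma$ has a representative in $K$. The argument is that of Sah's lemma. The map $\sigma\mapsto\sigma\gamma/\gamma$ is a homomorphism from $H\cap G'$ to the roots of unity, so $\beta=\gamma^e$ is fixed by $H\cap G'$. Hence $\beta$ lies in an abelian extension of $K$. Let $\tau\in H$, and let $t$ be any integer such that $\tau\zeta=\zeta^t$ for all roots of unity $\zeta\in L$. For $\sigma\in H$ the number $\beta^{\sigma-1}$ is a root of unity, so
\[
 (\beta^{\tau-t})^{\sigma-1}=(\beta^{\sigma-1})^{\tau-t}=1.
\]
Thus $\beta^{\tau-t}\in K$, and its class is $(1-t)e\bgamma$. As $\tau$ and $t$ vary, the integers $1-t$ generate the ideal $w\bZ$. This proves the claim.

This representative has bounded degree and bounded height, and $A$ moves it, because $A$ moves its class. As before, there is a Galois number field $L_1$, independent of $\al$, such that $\Gal(L/L\cap L_1)$ contains no minimal normal subgroup of $G$. Hence $L\subset L_1$, which completes the proofs of both theorems.\qed

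\end{document}
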